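# A Direct Proof that the Clifford Hypersurfaces Are Isoparametric

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Ferus, Karcher and Münzner [FKM] attach a quartic polynomial $F$ to every Clifford system. Their main theorem [FKM, 4.1] says that $F$ solves the Cartan–Münzner equations and that its levels in the sphere form an isoparametric family with four principal curvatures, of multiplicities $(m_1,m_2,m_1,m_2)$. We prove this by writing down an eigenbasis of the Hessian of $F$ at an arbitrary point. After a rotation of the Clifford system, this takes a few lines.

In [FKM] the two differential equations are checked, and the whole geometric conclusion is taken from Münzner [Mü]. Written out, that route needs the mean curvature of a level set, the curvature formula for parallel hypersurfaces, and the recovery of the principal curvatures and their multiplicities from the mean curvatures of the parallels. A second route computes the shape operators of a focal manifold, identifies the levels with its tubes, and applies the tube formula; see [FKM, 4.2, 4.5], [PT] and [CR, Chapter 3]. Radeschi [Ra] obtains the families from singular Riemannian foliations. The proof below needs none of these tools. It uses the Clifford relations and the definition of the shape operator.

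Its ingredients have a history. Rotating the system is a device of [FKM]. The pairs $(u,v)$ below are the Clifford-orthogonal frames of Pinkall and Thorbergsson [PT], and the great circles through them occur in [FKM] and [Ra]. The principal spaces are also known, having been derived from the general theory in [FKM, 4.5] and [XYZ]. Our point is that they can be verified directly, and that this verification already proves the theorem.

Sections 2 and 3 fix the notation, and the complete proof is in 4.1. The same pairs then give short proofs of two further results of [FKM], which are not needed for 4.1: the uniqueness theorem (4.3) and the inhomogeneity of the families (Section 5).

## 2. Hypersurfaces in spheres.

**2.1 Definitions.** Let $M$ be a hypersurface of the unit sphere with unit normal field $\xi$. Its *principal curvatures* are the eigenvalues of the shape operator $S=-d\xi$. Its *parallel* at distance $\varphi$ consists of the points $\cos\varphi\,x+\sin\varphi\,\xi(x)$. Such a point is *focal* if $\cot\varphi$ is a principal curvature at $x$. An *isoparametric family* is a family of parallel hypersurfaces with constant principal curvatures.

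## 3. The Clifford relations.

**3.1 Definitions.** A *Clifford system* consists of symmetric endomorphisms $P_0,\dots,P_m$ of $\mathbb R^{2l}$, $m\ge1$, with
$$P_iP_j+P_jP_i=2\delta_{ij}\,\mathrm{Id}.$$
Its *Clifford sphere* is $\Sigma=\{\sum a_iP_i\mid\sum a_i^2=1\}$. Two systems are *geometrically equivalent* if their Clifford spheres are conjugate under $O(2l)$. We write $E_\pm(P)$ for the $\pm1$-eigenspaces of $P$.

**3.2 Immediate consequences.**

(i) For a unit vector $x$, the vectors $P_0x,\dots,P_mx$ are orthonormal.

(ii) For $j\ne i$, the map $P_j$ interchanges $E_+(P_i)$ and $E_-(P_i)$. So both have dimension $l$, and $\operatorname{Trace}P_i=0$.

(iii) Replacing $P_i$ by $\sum_ja_{ij}P_j$, with a constant orthogonal matrix $(a_{ij})$, preserves the relations, the sphere $\Sigma$ and the function $\sum\langle P_ix,x\rangle^2$. In particular, any element of $\Sigma$ can serve as $P_0$.

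## 4. The Clifford families.

**4.1 Theorem** (Ferus, Karcher, Münzner)**:** *Given a Clifford system $(P_0,\dots,P_m)$ on $\mathbb R^{2l}$, put $m_1=m$, $m_2=l-m-1$ and*
$$F(x)=|x|^4-2\sum_{i=0}^m\langle P_ix,x\rangle^2 .$$
*Then the Cartan–Münzner equations hold:*
$$|\operatorname{grad}F|^2=16|x|^6,\qquad \Delta F=8(m_2-m_1)|x|^2 .$$
*If $m_2>0$, then $f=F|_{S^{2l-1}}$ has range $[-1,1]$, and the levels $M_t=f^{-1}(-\cos4t)$, $0<t<\frac\pi4$, form an isoparametric family. The principal curvatures of $M_t$ are $\cot(\frac{k\pi}4-t)$, $k=1,2,3,4$, with multiplicities $m_1,m_2,m_1,m_2$. The remaining levels $M_\pm=f^{-1}(\pm1)$ make up the focal set.*

*Proof.* (a) *The differential equations.* Put
$$G(x)=\tfrac14\operatorname{grad}F=|x|^2x-2\sum\langle P_ix,x\rangle P_ix .$$
Fix a unit vector $x$. By 3.2(iii) we may rotate the vector $(\langle P_ix,x\rangle)_i$ into the position $(c,0,\dots,0)$ with $c\ge0$. At $x$ we then have
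$$f=1-2c^2,\qquad G=x-2cP_0x, \tag{1}$$
$$dG(w)=w-2cP_0w+2\langle x,w\rangle x-4\sum_{i=0}^m\langle P_ix,w\rangle P_ix. \tag{2}$$
Hence $|G|^2=1-4c^2+4c^2=1$ and $\operatorname{Trace}dG=2l+2-4(m+1)=2(m_2-m_1)$. By homogeneity these are the two equations.

(b) *The normal circles.* Let $m_2>0$. Split $x=\cos t\,u+\sin t\,v$ with unit vectors $u\in E_+(P_0)$, $v\in E_-(P_0)$ and $0\le t\le\frac\pi4$. Then $c=\cos2t$, and we put $s=\sin2t$. For $i\ge1$ we have $0=\langle P_ix,x\rangle=s\langle P_iu,v\rangle$, so
$$\langle P_iu,v\rangle=0. \tag{3}$$
(If $t=0$, then $v$ is free, and since $l>m$ we can choose it to satisfy (3).)

By (3), formula (1) holds all along the circle $\gamma(\tau)=\cos\tau\,u+\sin\tau\,v$, with $\cos 2\tau$ in place of $c$. Since $P_0\gamma=\cos2\tau\,\gamma-\sin2\tau\,\gamma'$, it reads
$$f(\gamma)=-\cos4\tau,\qquad G(\gamma)=-\cos4\tau\,\gamma+\sin4\tau\,\gamma'. \tag{4}$$
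Every point of the sphere lies on such a circle. So $f$ has range $[-1,1]$, and for $0<t<\frac\pi4$ the level $M_t$ is regular, with unit normal $\xi=\gamma'(t)$ in the direction of $\operatorname{grad} f$. Its parallel at distance $\tau-t$ is the whole level $f=-\cos4\tau$, for $0\le\tau\le\frac\pi4$.

(c) *The principal curvatures.* Let $0<t<\frac\pi4$. By (4), $\sin4t\,\xi(y)=G(y)+\cos4t\,y$ for all $y\in M_t$. Therefore
$$S=-\frac{dG+\cos4t\,\mathrm{Id}}{\sin4t}\qquad\text{on }T_xM_t=\{u,v\}^\perp .$$
By 3.2 and (3), the vectors $u,P_1v,\dots,P_mv$ are orthonormal in $E_+(P_0)$, and $v,P_1u,\dots,P_mu$ are orthonormal in $E_-(P_0)$. Let $U_\pm\subset E_\pm(P_0)$ be their orthogonal complements, each of dimension $m_2$. On $U_\pm$ the last two terms of (2) vanish, so $dG=1\mp2c$ there. For $i\ge1$, (2) gives
$$dG(P_iu)=(1+2c)P_iu-4\cos t\,P_ix=-P_iu-2sP_iv,$$
$$dG(P_iv)=(1-2c)P_iv-4\sin t\,P_ix=-P_iv-2sP_iu.$$
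Add and subtract these lines. With $\sin4t=2sc$ and $\cos4t=2c^2-1=1-2s^2$, we obtain the following decomposition of $T_xM_t$.

| eigenspace | dimension | $dG$ | $S$ |
|---|---|---|---|
| $\operatorname{Span}\{P_i(u+v)\}_{i\ge1}$ | $m_1$ | $-1-2s$ | $(1+s)/c=\cot(\frac\pi4-t)$ |
| $U_+$ | $m_2$ | $1-2c$ | $(1-c)/s=\cot(\frac\pi2-t)$ |
| $\operatorname{Span}\{P_i(u-v)\}_{i\ge1}$ | $m_1$ | $-1+2s$ | $(s-1)/c=\cot(\frac{3\pi}4-t)$ |
| $U_-$ | $m_2$ | $1+2c$ | $-(1+c)/s=\cot(\pi-t)$ |

The four eigenvalues of $S$ are distinct and depend only on $t$. The focal points are the points $\gamma(\frac{k\pi}4)$, $k\in\mathbb Z$, and by (b) these fill out $M_+\cup M_-$. ∎

**4.2 Normal pairs.** From now on let $m_2>0$. Call unit vectors $u,v$ a *normal pair*, or *partners*, if
$$Pu=u,\quad Pv=-v\ \text{ for some }P\in\Sigma,\qquad \langle Qu,v\rangle=0\ \text{ for all }Q\in\Sigma .$$
This relation is symmetric. Either vector determines $P$, because $P=\sum\langle P_iu,u\rangle P_i=-\sum\langle P_iv,v\rangle P_i$. The partners of $u$ are the unit vectors of the $(l-m)$-dimensional space
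$$V(u)=\{v\in E_-(P)\mid v\perp\Sigma u\}.$$
For the incidence geometry behind this relation, see Kramer [Kr].

By 4.1(b), the rotation $(u,v)\mapsto(\gamma(t),\gamma'(t))$ is a bijection from the normal pairs onto the pairs $(x,\xi(x))$ with $x\in M_t$. The level $M_-$ consists of the points $u$, and $M_+$ consists of the points $(u+v)/\sqrt2$. Thus $M_-$ is an embedded $S^{l-1}$-bundle over $\Sigma$, and $M_t$ is an $S^{m_2}$-bundle over $M_-$. In particular all levels are connected. By 3.2(i), $M_+$ is a submanifold too, being the regular zero set of the functions $\langle P_ix,x\rangle$ on the sphere.

Suppose that $A\in O(2l)$ maps $M_t$ onto a hypersurface $M'_{t'}$ of a second Clifford system, or of the same one. Comparing principal curvatures leaves two cases.

(i) $A$ preserves the normal fields. Then $t=t'$, and $A$ *maps the normal pairs onto the normal pairs.*

(ii) $A$ reverses the normal fields. Then $(m_1',m_2')=(m_2,m_1)$.

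Note also that $m_1=m_2$ forces $m=1$. Indeed $l=2m+1$ is then odd, whereas for $m\ge2$ the map $P_1P_2$ is a complex structure on $E_+(P_0)$.

**4.3 Recovering the Clifford sphere.** As in [FKM, 4.6], we recover $\Sigma$ from the spaces $E_+(P)$. Partners take the place of the second fundamental tensors of $M_-$ used there.

**Theorem:** *Let $m_1\le m_2$, that is, $l>2m$. For $P\in\Sigma$ and a unit vector $u\in E_+(P)$, the unit sphere of $E_+(P)$ consists of the vectors that share a partner with $u$. Consequently, two Clifford systems with $m_1\le m_2$ whose families are congruent are geometrically equivalent.*

*Proof.* A vector sharing a partner $v$ with $u$ lies in $E_+(P)$, since $v$ determines $P$. Conversely, let $u'\in E_+(P)$ be a unit vector. The spaces $V(u)$ and $V(u')$ have codimension $m$ in $E_-(P)$, and $l>2m$, so they contain a common unit vector.

The normal pairs therefore determine all the spaces $E_+(P)$, and with them $\Sigma$. So a congruence $A$ of type 4.2(i) satisfies $A\Sigma A^{-1}=\Sigma'$. A congruence of type 4.2(ii) forces $m_1=m_2=m_1'=m_2'=1$. Any two systems with $m=1$ on the same space are equivalent: use an orthonormal basis of $E_+(P_0)$ together with its image under $P_1$. ∎

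## 5. Inhomogeneous families.

In [FKM, 5.2, 5.4], inhomogeneity is proved by estimating the dimensions of unions of eigenspaces. The multiplicities $(4,3)$ and $(8,7)$ are treated separately in [FKM, 6.5, 6.6], the latter by long calculations. We ask instead which submodule a point generates. Here a *submodule* is a subspace invariant under all the $P_i$.

The symmetry groups of the families were computed in [DV] for $m_1\le m_2$, and their identity components in [DK] for $(8,7)$. The dimension bound in (a) below is implicit in [DV]. Mendes and Radeschi [MR] use invariant subspaces of another kind to show that the finer foliations of [Ra] are inhomogeneous. We use none of these results.

**5.1 Representation theory.** We need two standard facts. First, an irreducible Clifford system has $l=\delta(m)$, where
$$\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8,\qquad \delta(m+8)=16\,\delta(m);$$
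see [ABS]. Second, by Schur's lemma, the endomorphisms commuting with an irreducible system form one of the algebras $\mathbb R,\mathbb C,\mathbb H$. The orthogonal ones thus form a group of dimension at most $3$.

**5.2 Theorem:** *Let $m\ge3$, $m_2>0$ and $(m_1,m_2)\ne(5,2),(6,1),(9,6)$. If $m=4$, assume also that $P_0\cdots P_4\neq\pm\mathrm{Id}$. Then no hypersurface $M_t$ is an orbit of a subgroup of $O(2l)$.*

*Proof.* Suppose that the stabilizer $K\subset O(2l)$ of $M_t$ is transitive on $M_t$. Since $m_1\ne m_2$, it follows from 4.2 that $K$ permutes the normal pairs transitively. Hence it is transitive on $M_+$ and on $M_-$. If $l>2m$, then $K$ normalizes $\Sigma$ by the proof of 4.3, and so it permutes the irreducible submodules.

(a) *Irreducible systems.* By 5.1 the hypotheses leave only $m\ge10$. Then
$$\tfrac12m(m+1)+5<2\delta(m)=2l.$$
This is read off from 5.1 for $10\le m\le17$, and passing from $m$ to $m+8$ multiplies the left side by less than $4$ and the right side by $16$. In particular $l>2m$, so $K$ acts orthogonally on $\operatorname{Span}\Sigma$. The kernel of this action has dimension at most $3$. Hence
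$$\dim K\le\tfrac12m(m+1)+3<2l-2=\dim M_t,$$
a contradiction.

(b) *Reducible systems.* The symmetric involution $R=P_0P_1P_2P_3$ anticommutes with $P_0,\dots,P_3$ and commutes with the other $P_i$. Choose orthogonal irreducible submodules $W_1,W_2$ and unit vectors $x_j\in W_j$ with
$$Rx_1=x_1,\qquad Rx_2=-x_2,\qquad\text{and}\quad P_4x_j=x_j\ \text{ if }m\ge4 .$$
This is possible in each case:

- For $m=3$, the map $P_0$ interchanges the eigenspaces of $R$ in $W_j$.
- For $m\ge5$, the map $P_0P_5$ interchanges them in $W_j\cap E_+(P_4)$.
- For $m=4$, take $W_1\subset E_+(RP_4)$ and $W_2\subset E_-(RP_4)$. Both eigenspaces are submodules, and they are nonzero by hypothesis.

Put $x=(x_1+x_2)/\sqrt2$. For $m\ge4$, both $x_1$ and $x$ lie in $E_+(P_4)$, hence in $M_-$. For $m=3$, all $\langle P_ix_j,x_k\rangle$ vanish, so both lie in $M_+$. Thus some element of $K$ maps $x_1$ to $x$.

Now $x_1$ lies in an irreducible submodule. But a submodule containing $x$ contains $Rx$, hence $x_1$ and $x_2$, hence $W_1\oplus W_2$. For $l>2m$ this is a contradiction.

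(c) *Reducible systems with $l\le2m$.* Applying 3.2(i) and (ii) to $W_j$ gives $\dim W_j\ge2m$. So $\mathbb R^{2l}=W_1\oplus W_2$ and $\delta(m)=m$, whence $m\ge4$. Write $E_\pm=E_\pm(P_4)$.

Call $u\in M_-$ *special* if $V(v)$ is the same space for all partners $v$ of $u$. This is a form of Condition (A) of Ozeki and Takeuchi [OT], which is also the invariant used in [FKM, 6.6]. It is defined by the normal pairs alone, so $K$ preserves it.

The $m$ vectors $P_ix_1$, $i\ne4$, span $W_1\cap E_-$, so $V(x_1)=W_2\cap E_-$. In the same way, $V(v)=W_1\cap E_+$ for every partner $v$ of $x_1$. Thus $x_1$ is special, and therefore so is $x$.

It follows that the orthogonal complement $L=\operatorname{Span}\{P_iv\mid i\ne4\}$ of $V(v)$ in $E_+$ is the same for all partners $v$ of $x$. Each involution $P_i$, $i\ne4$, maps $V(x)$ into $L$. Both spaces have dimension $m$, so it interchanges them. Hence $V(x)\oplus L$ is a nonzero submodule orthogonal to $x$. This is impossible, since by (b) no proper submodule contains $x$. ∎

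**5.3 Remark on the excluded cases.** The Clifford families not covered by 5.2 are homogeneous by [FKM, 6.1, 6.3, 6.5], which we do not reprove. So 5.2 accounts for every inhomogeneous Clifford family.
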